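\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Ts}{T^{\mathrm{sym}}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Entropic Ricci curvature and volume doubling on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that non-negative entropic Ricci curvature, in the sense of Erbar, Maas and Mielke, does not imply volume doubling, even on graphs of degree at most eight whose vertex and edge weights are bounded above and below. The elliptic and parabolic Harnack inequalities fail as well, and the random walk can be superdiffusive. In the same class of graphs, non-negative Bakry-\'Emery curvature is known to imply volume doubling and the Harnack inequalities. The examples come from a realization theorem: every birth-death process with a slowly growing log-concave measure, in a natural normalization, is the projection of such a graph. In the positive direction, we prove for finite elliptic graphs of non-negative entropic curvature that volume doubling is equivalent to diffusivity and implies the Poincar\'e inequality. Adding a finite dimension term to the curvature condition restores all of these properties.
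\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic test for a discrete Ricci curvature is whether it controls volume and heat flow as its Riemannian model does. A complete manifold of non-negative Ricci curvature satisfies the parabolic Harnack inequality \cite{LY}, which is equivalent to volume doubling together with the Poincar\'e inequality \cite{Gr,SC}. Delmotte \cite{De} proved this equivalence for graphs. Hua and M\"unch \cite{HM} raised the question whether non-negative curvature implies Harnack inequalities on graphs. They named three candidate curvatures: that of Bakry and \'Emery, that of Ollivier, and the entropic curvature of Erbar and Maas \cite{EM} and Mielke \cite{Mi}. They gave a positive answer for normalized birth-death processes under the Bakry-\'Emery condition $\CD(0,D)$.

For Bakry-\'Emery curvature the question is now settled on graphs of bounded geometry. After a result under a stronger nonlinear condition \cite{HLLY}, volume doubling was derived from $\CD(0,D)$ in \cite{Mu,RP}. Guo, Huang and Huang \cite{GHH} removed the dimension bound for unweighted graphs of bounded degree. Ding, Liu and Zhou \cite{DLZ} then proved that $\CD(0,\infty)$ implies volume doubling and the parabolic Harnack inequality whenever the non-zero transition probabilities are bounded below and the vertex measure is bounded above and below. This matches the smooth theory, where a bounded density can replace a dimension bound \cite{WW}. For Ollivier curvature, polynomial growth was proved in \cite{BCH,DLZ2}, and volume doubling for graphs with finitely many triangles in \cite{BC}.

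This paper treats the third notion, the discrete counterpart of the Lott-Sturm-Villani condition. Non-negative entropic curvature is known to imply a Buser inequality and bounds on the spectral gap and the modified logarithmic Sobolev constant in terms of the diameter \cite{EF}. We are not aware of a published result that decides volume doubling. Entropic curvature and Bakry-\'Emery curvature are defined by the same Bochner inequality, with the logarithmic mean in place of the arithmetic mean \cite{KLMP,Pe}. One might therefore expect the theorem of Ding, Liu and Zhou to carry over. We show that it does not, and we determine what remains true.

\subsection{Setup and notation}

A \emph{weighted graph} $G=(V,w,m)$ consists of a countable set $V$, a symmetric function $w:V\times V\to[0,\infty)$ and the measure $m(a)=\sum_b w(a,b)$. Loops are allowed. We write $a\sim b$ if $a\ne b$ and $w(a,b)>0$. All graphs are connected and locally finite. We put
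\[
p(a,b)=\frac{w(a,b)}{m(a)},\qquad \Delta f(a)=\sum_b p(a,b)(f(b)-f(a)),\qquad P_t=e^{t\Delta},
\]
and $\langle f,g\rangle=\sum_a m(a)f(a)g(a)$. The transition probabilities of $P_t$ are denoted by $P_t(a,b)$, and $B_r(a)$ is the closed ball for the combinatorial distance $\dist$.

The graph satisfies the \emph{ellipticity} condition $E(\alpha)$ if $p(a,b)\ge\alpha$ whenever $a\sim b$ or $a=b$. It has \emph{$C$-bounded geometry} if $m(a)$ and $w(a,b)$ lie in $[1/C,C]$ whenever $a\sim b$ or $a=b$.

Let $\theta(r,t)=\int_0^1r^{1-s}t^s\,ds$ be the logarithmic mean. For $\rho:V\to(0,\infty)$ and finitely supported $\psi$, write $\theta_{ab}=\theta(\rho(a),\rho(b))$ and $\Psi_{ab}=\psi(b)-\psi(a)$, and set
\begin{align*}
\cA(\rho,\psi)&=\frac12\sum_{a,b}w(a,b)\theta_{ab}\Psi_{ab}^2,\\
\cB(\rho,\psi)&=\frac14\sum_{a,b}w(a,b)\big(\partial_1\theta_{ab}\,\Delta\rho(a)+\partial_2\theta_{ab}\,\Delta\rho(b)\big)\Psi_{ab}^2\\
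&\quad-\frac12\sum_{a,b}w(a,b)\theta_{ab}\Psi_{ab}\big(\Delta\psi(b)-\Delta\psi(a)\big).
\end{align*}
These sums are finite. We say that $G$ has \emph{non-negative entropic curvature} if $\cB(\rho,\psi)\ge0$ for all such $\rho$ and $\psi$. On finite graphs this is equivalent to geodesic convexity of the entropy \cite[Theorem~4.5]{EM}. We say that $G$ satisfies $\CD_{\mathrm{ent}}(0,N)$ if
\[
\cB(\rho,\psi)\ge \frac1N\langle\rho,(\Delta\psi)^2\rangle
\]
for all such $\rho$ and $\psi$; compare \cite{KLMP}.

\subsection{Main results}

\begin{theorem}[Failure of volume doubling]\label{thm:main}
There are constants $c,C>0$, an infinite graph $G$ of degree at most $8$ with $C$-bounded geometry and non-negative entropic curvature, vertices $o,o_j$, and sequences $r_j,s_j,t_j\to\infty$ with the following properties.
\begin{enumerate}[(i)]
\item $m(B_{2r_j}(o))\ge r_j^{\,c}\;m(B_{r_j}(o))$.
\item $\sum_aP_{t_j}(o,a)\dist(o,a)\ge c\sqrt{t_j\log t_j}$.
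\item There is a positive function $h_j$, harmonic on $B_{2s_j}(o_j)$, whose maximum on $B_{s_j}(o_j)$ is at least $s_j^{\,c}$ times its minimum on that ball.
\end{enumerate}
There are also finite graphs $G_j$ of degree at most $8$ with $C$-bounded geometry and non-negative entropic curvature such that (i) holds in $G_j$.
\end{theorem}

By \cite{De}, the graph $G$ satisfies neither the parabolic Harnack inequality nor two-sided Gaussian heat kernel estimates.

Theorem~\ref{thm:main} is a consequence of the next result. Recall that in the \emph{king's graph} on $\Z^2$ two points are adjacent if their $\ell^\infty$-distance is one.

\begin{theorem}[Realization of birth-death processes]\label{thm:real}
There are constants $c_0,C>0$ such that the following holds. Let $I=\N_0$ or $I=\{0,\dots,X\}$ with $X\geq1$. Let $\nu:I\to[1,\infty)$ be log-concave with $\nu(0)=1$ and
\begin{equation}\label{eq:slow}
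0\le\nu(x+1)-\nu(x)\le c_0\,\nu(x)^{-3}.
\end{equation}
Then there is a weighted graph with $C$-bounded geometry and non-negative entropic curvature such that:
\begin{enumerate}[(a)]
\item The underlying graph is the subgraph of the king's graph induced on $\{(x,k):x\in I,\ 0\le k\le n(x)\}$, where $n(0)=n(1)=1$ and $n(x+1)-n(x)\in\{0,1\}$.
\item The column over $x$ has measure $\nu(x)$.
\item The first coordinate of the random walk is the birth-death chain $S$ on $I$ with
\[
S(x,x+1)=\frac{\nu(x+1)}{8\nu(x)},\qquad S(x,x-1)=\frac18 .
\]
\end{enumerate}
\end{theorem}

Log-concavity is exactly what makes the rates of $S$ monotone, so $S$ itself has non-negative entropic curvature \cite{Mi}. The point of the theorem is that the unbounded measure $\nu$ can be traded for width, with all weights bounded and no loss of curvature. Non-integer dimensions occur as well.

\begin{corollary}\label{cor:growth}
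For every $\beta\in(1,5/4]$ there is a graph with bounded geometry and non-negative entropic curvature for which $m(B_r(o))$ is comparable to $r^\beta$ as $r\to\infty$.
\end{corollary}

Next we show that volume doubling is the only obstruction to the Harnack inequality.

\begin{theorem}\label{thm:equiv}
Let $G$ be a finite graph with $E(\alpha)$ and non-negative entropic curvature. The following are equivalent. The constant in each is bounded in terms of $\alpha$ and the constant in any other.
\begin{enumerate}[(a)]
\item Volume doubling: $m(B_{2r}(x))\le C\,m(B_r(x))$ for all $x$ and $r>0$.
\item Diffusivity: $\sum_yP_t(x,y)\dist(x,y)\le C\sqrt t$ for all $x$ and $t>0$.
\item Volume doubling holds, and so does the Poincar\'e inequality
\[
\sum_{a\in B_r(o)}m(a)(f(a)-f_B)^2\le Cr^2\sum_{a,b\in B_{Cr}(o)}w(a,b)(f(a)-f(b))^2
\]
for all $o$, $r>0$ and $f$, where $f_B$ is the mean of $f$ on $B_r(o)$.
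\end{enumerate}
\end{theorem}

Under volume doubling, the dilation factor in the Poincar\'e inequality is immaterial, by the covering argument of \cite{Je}. So (c) is Delmotte's condition for the parabolic Harnack inequality and Gaussian estimates. We obtain the entropic version of the implication that Hua and M\"unch proved for linear graphs.

\begin{corollary}\label{cor:dim}
A finite graph with $E(\alpha)$ and $\CD_{\mathrm{ent}}(0,N)$, $N<\infty$, satisfies (a), (b) and (c) with constants depending only on $\alpha$ and $N$.
\end{corollary}

Our construction uses slowly varying real weights. It does not decide whether volume doubling holds for unweighted graphs of bounded degree and non-negative entropic curvature.

We comment on the proofs. Writing $\cB$ as a sum of non-negative terms attached to squares is a symmetric form of the Bochner and coupling methods of \cite{CDP,EM,FM,Pe}. Our graphs have such a decomposition only up to an error. The perturbative criterion of \cite{EHMT} is designed for weakly interacting systems, whereas here the error must be absorbed along a direction in which there is essentially no curvature to spare. The new ingredient is Lemma~\ref{lem:local}, which bounds the error by the non-negative terms themselves, uniformly in $\rho$. It rests on the strict concavity of the logarithmic mean, which the arithmetic mean lacks.

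Theorem~\ref{thm:equiv} adapts known tools. These are Wang's log-Harnack inequality \cite{Wa}, its use for volume doubling in \cite{DLZ}, Nash's entropy method \cite{Na}, and the argument of Kusuoka and Stroock \cite{KS} for the Poincar\'e inequality.

Section~\ref{s:pre} introduces the square decomposition. Theorem~\ref{thm:real} is proved in Section~\ref{s:real} and Theorem~\ref{thm:equiv} in Section~\ref{s:finite}. Section~\ref{s:app} contains the proofs of Theorem~\ref{thm:main} and the two corollaries.

\section{Preliminaries}\label{s:pre}

\subsection{The logarithmic mean}

Put
\[
\phi(\lambda)=\int_0^1(1-s)e^{s\lambda}\,ds=\frac{e^\lambda-1-\lambda}{\lambda^2}.
\]
If $\lambda=\log(t/r)$, then $\partial_1\theta(r,t)=\phi(\lambda)$ and $\partial_2\theta(r,t)=\phi(-\lambda)$. Integrating the weighted arithmetic-geometric mean inequality gives
\begin{equation}\label{eq:tangent}
\theta(r,t)\le\phi(\lambda)r+\phi(-\lambda)t\qquad\text{for all real }\lambda,
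\end{equation}
with equality at $\lambda=\log(t/r)$.

Fix $\rho$ and $\psi$. For an ordered pair $e=(a,b)$ of vertices, not necessarily adjacent or distinct, write $\theta_e=\theta_{ab}$, $\Psi_e=\Psi_{ab}$ and $\lambda_e=\log(\rho(b)/\rho(a))$. For a second pair $g=(g_1,g_2)$ let
\[
D(e,g)=\phi(\lambda_e)\rho(g_1)+\phi(-\lambda_e)\rho(g_2)-\theta_g\ge0 .
\]

\begin{lemma}\label{lem:mean}
Let $e=(a,b)$ and $e'=(a,b')$. If $\rho(g_1)\ge\max\{\rho(a),\rho(b),\rho(b')\}$, then
\[
(\theta_{e'}-\theta_e)^2\le32\,(\theta_e+\theta_{e'})\big(D(e,g)+D(e',g)\big).
\]
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_e$, $\lambda'=\lambda_{e'}$ and $h(s)=(e^{s\lambda/2}-e^{s\lambda'/2})^2$. We bound $\theta_g$ by \eqref{eq:tangent} at $(\lambda+\lambda')/2$. The resulting coefficient of $\rho(g_2)$ is non-negative because $\phi$ is convex, so
\[
D(e,g)+D(e',g)\ge\rho(g_1)\Big(\phi(\lambda)+\phi(\lambda')-2\phi\big(\tfrac{\lambda+\lambda'}2\big)\Big)=\rho(g_1)\int_0^1(1-s)h(s)\,ds .
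\]
Since $\theta_e=\rho(a)\int_0^1e^{s\lambda}ds$, the Cauchy-Schwarz inequality gives
\[
(\theta_{e'}-\theta_e)^2\le2(\theta_e+\theta_{e'})\,\rho(a)\int_0^1h(s)\,ds .
\]
For $0\le s\le1/2$ we have $h(2s)=h(s)(e^{s\lambda/2}+e^{s\lambda'/2})^2\le4h(s)\rho(g_1)/\rho(a)$. Hence
\[
\rho(a)\int_0^1h\le8\rho(g_1)\int_0^{1/2}h\le16\rho(g_1)\int_0^1(1-s)h(s)\,ds.\qedhere
\]
\end{proof}

\subsection{Corners and squares}

For any three vertices define
\[
T(a;b,c)=\phi(\lambda_{ab})\Psi_{ab}^2\,(\rho(c)-\rho(a))+2\theta_{ab}\Psi_{ab}\Psi_{ac},
\]
and put $\Ts(b,a,c)=T(a;b,c)+T(a;c,b)$. By the symmetry of $w$,
\begin{equation}\label{eq:corner}
4\cB(\rho,\psi)=\sum_{a,b,c}m(a)p(a,b)p(a,c)\,\Ts(b,a,c).
\end{equation}
For a quadruple of vertices, with indices modulo $4$, let
\[
Q(a_1,a_2,a_3,a_4)=\sum_{s=1}^4\Ts(a_{s-1},a_s,a_{s+1}).
\]
For two ordered pairs let
\begin{equation}\label{eq:R}
R(e,f)=D(e,f)\Psi_e^2+\theta_f(\Psi_e-\Psi_f)^2\ge0 .
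\end{equation}

\begin{lemma}\label{lem:Q}
For all vertices $a,b,\bar a,c$,
\[
Q(a,b,\bar a,c)=R(ab,c\bar a)+R(c\bar a,ab)+R(ac,b\bar a)+R(b\bar a,ac)\ge0 .
\]
\end{lemma}

\begin{proof}
Let $e=(a,b)$ and $f=(c,\bar a)$. The equality case of \eqref{eq:tangent} gives
\[
T(a;b,c)+T(b;a,\bar a)=\big(D(e,f)+\theta_f+\theta_e\big)\Psi_e^2-2\theta_e\Psi_e\Psi_f .
\]
Adding the same identity with $e$ and $f$ exchanged gives $R(e,f)+R(f,e)$. The remaining four terms of $Q$ correspond in the same way to the other pair of opposite sides.
\end{proof}

\begin{defn}
A \emph{square measure} for a kernel $K$ with reversible measure $\mu$ is a non-negative measure $J$ on quadruples such that, for each $s$, the marginal of $(a_{s-1},a_s,a_{s+1})$ is $\mu(a_s)K(a_s,a_{s-1})K(a_s,a_{s+1})$.
\end{defn}

If $(p,m)$ has a square measure $J$, then $16\cB=\sum JQ\ge0$ by \eqref{eq:corner} and Lemma~\ref{lem:Q}.

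\subsection{Square measures on birth-death processes}

Consider a birth-death chain on an interval, with reversible measure $\mu$. Let $u_k,d_k,h_k$ be the probabilities of moving up, moving down and holding at $k$. For each edge $\{k,k+1\}$ put
\[
\gamma_k^+=u_k-u_{k+1},\qquad\gamma_k^-=d_{k+1}-d_k,
\]
and choose a real number $\xi_k$. Let $J$ be invariant under rotations and reflections of the quadruple, with values
\begin{equation}\label{eq:J}
\begin{aligned}
J(k-1,k,k+1,k)&=\mu_ku_kd_k,\\
J(k,k+1,k,k+1)&=\mu_ku_k\xi_k,\\
J(k,k+1,k+1,k+1)&=\mu_ku_k(\gamma_k^+-\xi_k),\\
J(k+1,k,k,k)&=\mu_ku_k(\gamma_k^--\xi_k),\\
J(k,k,k+1,k+1)&=\mu_ku_k(1-u_k-d_{k+1}+\xi_k),\\
J(k,k,k,k)&=\mu_k\big(h_k^2-u_k(\gamma_k^--\xi_k)-d_k(\gamma_{k-1}^+-\xi_{k-1})\big).
\end{aligned}
\end{equation}
All other values are zero, and terms that refer to a missing edge are omitted.

\begin{lemma}\label{lem:bd}
If the numbers \eqref{eq:J} are non-negative, then $J$ is a square measure.
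\end{lemma}

\begin{proof}
We sum over the fourth entry and use $\mu_ku_k=\mu_{k+1}d_{k+1}$. The triples
\[
(k+1,k,k+1),\quad(k,k+1,k),\quad(k+1,k,k),\quad(k,k+1,k+1)
\]
receive $\mu_ku_k$ times $u_{k+1}+\gamma_k^+=u_k$, $\ d_k+\gamma_k^-=d_{k+1}$, $\ h_k$ and $h_{k+1}$, respectively. The triple $(k-1,k,k+1)$ receives $\mu_ku_kd_k$, and $(k,k,k)$ receives $\mu_kh_k^2$. These are the required values.
\end{proof}

We call $(x_1,x_2,x_3,x_4)\in\Z^4$ a \emph{parallelogram} if cyclically consecutive entries differ by at most one and $x_1+x_3=x_2+x_4$. Up to symmetry, the parallelograms are $(x,x,x,x)$, $(x,x,x+1,x+1)$ and $(x-1,x,x+1,x)$.

Let $S$ be the chain of Theorem~\ref{thm:real}, with $c_0\le1$. Its rates satisfy $\gamma^\pm\ge0$. Its non-zero up-probabilities lie in $[1/8,1/4]$. So \eqref{eq:J} with $\xi=0$ defines a square measure $J_S$ for $(S,\nu)$. Moreover, for an absolute constant $c>0$,
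\begin{equation}\label{eq:base}
J_S(\bx)\le\nu(x_1)\ \text{ for all }\bx,\qquad J_S(\bx)\ge c\,\nu(x_1)\ \text{ for parallelograms in }I .
\end{equation}

\section{Graphs over birth-death processes}\label{s:real}

We attach to every $x\in I$ a birth-death chain with about $\nu(x)$ states. These chains change slowly with $x$, except at isolated places where the top state splits in two. Both kinds of change produce errors of one algebraic form, which we estimate first.

\subsection{A local estimate}

\begin{lemma}\label{lem:local}
Let $x,y,z,i,j,l$ be integers with $|y-x|\le1$ and $|z-x|\le1$. Let $\rho>0$ and $\psi$ be defined on $\{x-2,\dots,x+2\}\times\{i,j,l\}$. Put
\[
a=(x,i),\quad b=(y,i),\quad b'=(y,j),\quad c=(z,i),\quad c'=(z,l).
\]
Let $M$ be the maximum of $Q((x_1,i),(x_2,j'),(x_3,i),(x_4,l'))$ over all parallelograms $(x_1,\dots,x_4)$ in $[x-2,x+2]$ and all $j',l'\in\{i,j,l\}$. Then
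\[
E:=T(a;b',c')-T(a;b,c')-T(a;b',c)+T(a;b,c)
\]
satisfies $|E|\le110M$.
\end{lemma}

\begin{proof}
Let $\bar a=(y+z-x,i)$ and
\[
e=(a,b),\quad e'=(a,b'),\quad f=(c,\bar a),\quad f'=(c',\bar a).
\]
Write $A_e=\phi(\lambda_e)\Psi_e^2$ and $U_e=\theta_e\Psi_e$. By the definition of $T$,
\[
E=(A_{e'}-A_e)(\rho(c')-\rho(c))+2(U_{e'}-U_e)\Psi_{cc'} .
\]
Expanding \eqref{eq:R} gives
\[
R(e,f)=A_e\rho(c)+\phi(-\lambda_e)\Psi_e^2\rho(\bar a)-2\Psi_eU_f+\theta_f\Psi_f^2 .
\]
Taking the mixed difference of this expression, we obtain
\begin{equation}\label{eq:E}
\begin{aligned}
E={}&R(e',f')-R(e,f')-R(e',f)+R(e,f)\\
&+2(U_{e'}-U_e)\Psi_{cc'}+2(U_{f'}-U_f)\Psi_{bb'} .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:Q}, these four values of $R$ lie in $[0,M]$, and so do the four values with the arguments exchanged. In particular, the first line of \eqref{eq:E} is at most $2M$ in modulus.

Put $\Theta=\theta_e+\theta_{e'}$. From $R(f,e)\le M$ and $R(f',e)\le M$ we get $\theta_e\Psi_{cc'}^2\le4M$. The same holds for $e'$, so
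\begin{equation}\label{eq:cc}
\Theta\,\Psi_{cc'}^2\le8M .
\end{equation}
The quadruple $(a,b',b,a)$ is among those defining $M$. Hence
\[
\Theta\,\Psi_{bb'}^2\le R(e,e')+R(e',e)\le M .
\]
Next let $g_1\in\{a,b,b'\}$ maximize $\rho$, let $z'\in\{x,y\}$ be its first coordinate, and put $g_2=(z'+y-x,i)$ and $g=(g_1,g_2)$. The quadruples $(a,b,g_2,g_1)$ and $(a,b',g_2,g_1)$ are also among those defining $M$. Therefore
\[
D(e,g)\Psi_e^2\le M,\qquad D(e',g)\Psi_{e'}^2\le M .
\]
With $\Psi_*=\min\{|\Psi_e|,|\Psi_{e'}|\}$, Lemma~\ref{lem:mean} gives $(\theta_{e'}-\theta_e)^2\Psi_*^2\le64\,\Theta M$. Consequently
\[
|U_{e'}-U_e|\le\Theta|\Psi_{bb'}|+|\theta_{e'}-\theta_e|\Psi_*\le9\sqrt{\Theta M}.
\]
Together with \eqref{eq:cc}, this yields $|U_{e'}-U_e||\Psi_{cc'}|\le26M$.

The last term of \eqref{eq:E} is bounded by the same argument with $(a,b,b',c,c')$ replaced by $(\bar a,c,c',b,b')$. The first coordinates that then occur are $x,y,z,y+z-x$ and $x+z-y$, and all lie in $[x-2,x+2]$. Thus $|E|\le2M+4\cdot26M$.
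\end{proof}

\subsection{The fibers}

Fix $\sigma=1/100$, and let $0<\eta\le\sigma/2$ be a constant to be chosen later. In the rest of this section $c,C$ denote absolute positive constants, while $c_\eta,C_\eta$ may depend on $\eta$. Put
\[
\bar u_k=\sigma\big(1+(k+1)^{-2}\big),\qquad\bar d_k=\sigma\big(1-(k+1)^{-2}\big).
\]
For $n\ge1$ and $t\in[0,1]$ we define two birth-death chains. Both have $u_k=\bar u_k$ and $d_k=\bar d_k$ for $k<n$.
\begin{itemize}
\item The chain $K_n$ lives on $\{0,\dots,n\}$ and has $d_n=4\sigma$.
\item The chain $K_{n,t}$ lives on $\{0,\dots,n+1\}$ and has
\[
(d_n,u_n,d_{n+1})=(1-t)\Big(\frac{4\sigma}{1-\eta},\ \eta,\ 1-\eta\Big)+t\,(\bar d_n,\bar u_n,4\sigma).
\]
\end{itemize}
Thus $K_{n,1}=K_{n+1}$. Let $\mu$ be the reversible probability measure of one of these chains. Since $\prod_k\bar u_k/\bar d_{k+1}$ converges,
\begin{equation}\label{eq:mass}
c/n\le\mu(k)\le C/n\quad(k\le n),\qquad c\eta/n\le\mu(n+1)\le C/n .
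\end{equation}
Before normalization, only the masses at $n$ and $n+1$ depend on $t$. So the measures of $K_{n,t}$ and $K_{n,t'}$ have $\ell^1$-distance at most $C_\eta|t-t'|/n$.

The chain $K_{n,0}$ is a splitting of $K_n$, in the following sense. Let $\kappa(i)=\min\{i,n\}$. For $K_{n,0}$, the masses at $n$ and $n+1$ have ratio $(1-\eta):\eta$. A direct computation shows that $\kappa$ maps the measures $\mu(i)$ and $\mu(i)K_{n,0}(i,j)$ to the corresponding measures of $K_n$. Moreover, since $K_{n,0}(n,n+1)=K_{n,0}(n+1,n+1)=\eta$,
\begin{equation}\label{eq:twin}
K_{n,0}(n,\cdot)-K_{n,0}(n+1,\cdot)=\frac{4\sigma}{1-\eta}\,(\delta_{n-1}-\delta_n).
\end{equation}

\begin{lemma}\label{lem:fiber}
Each chain $K=K_n$ or $K=K_{n,t}$ has a square measure $J_K$ with the following properties.
\begin{enumerate}[(i)]
\item It gives mass at least $c_\eta n^{-4}$ to every quadruple of states lying in some $\{k,k+1\}^4$, and to every quadruple of states $(i,j,i,l)$ with $|j-i|\le1$ and $|l-i|\le1$.
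\item If $K=K_n$ or $K=K_{n,0}$, it gives mass at least $c/n$ to $(n,j,n,l)$ for $j,l\in\{n-1,n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:J}. Since $K_{n,1}=K_{n+1}$, we may assume $t<1$. The quadruples in (i) are exactly those listed in \eqref{eq:J}, up to symmetry.

For $k<n$ we have $\gamma_k^\pm\ge\sigma(k+2)^{-3}$, and we take $\xi_k=\frac12\min\{\gamma_k^+,\gamma_k^-\}$. For $k\le n$ we have $u_k\le2\sigma$ and $d_k\le5\sigma$. Hence the bracket in the fifth line of \eqref{eq:J} is at least $1/2$ for $k<n$, and the bracket in the sixth line is at least $1/2$ for $k\le n$.

It remains to treat the top edge of $K_{n,t}$, where we take $\xi_n=u_n-\eta^2/2\ge\eta/2$. Then $\gamma_n^+-\xi_n=\eta^2/2$. The inequalities
\[
\gamma_n^--u_n\ge\sigma,\qquad1-u_n-d_{n+1}\ge0,\qquad h_{n+1}\ge\eta
\]
hold at $t=0$ and $t=1$, hence for all $t$. In particular, the bracket in the sixth line at $k=n+1$ is at least $\eta^2/2$. With \eqref{eq:mass} and Lemma~\ref{lem:bd}, this proves (i).

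For $K_n$ and $K_{n,0}$ we have $\gamma_{n-1}^+\ge\sigma/2$ and $\gamma_{n-1}^-\ge3\sigma$. This gives (ii).
\end{proof}

\subsection{Construction of the graph}

Let $I_n=\{x\in I:n\le\nu(x)<n+1\}$. We assign a chain $K^x$ to each $x\in I_n$. If $\nu$ never reaches $n+1$, let $K^x=K_n$ on all of $I_n$. Otherwise \eqref{eq:slow} gives $|I_n|\ge n^3/(2c_0)$. For small $c_0$ we then use
\begin{itemize}
\item $K_n$ at the first ten points of $I_n$,
\item $K_{n,0}$ at the next ten points,
\item $K_{n,1}=K_{n+1}$ at the last ten points,
\item $K_{n,t}$ in between, with $t$ increasing in equal steps of size at most $4c_0n^{-3}$.
\end{itemize}
In this case the tenth point of $I_n$ is called a \emph{junction}. Let $\{0,\dots,n(x)\}$ be the state space of $K^x$, and let $\mu_x$ be its reversible probability measure.

For $|x-y|\le1$ we define a coupling $\pi_{xy}$ of $\mu_x$ and $\mu_y$. Put $\pi_{xx}(i,j)=\mu_x(i)K^x(i,j)$. If $x$ is not a junction, put
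\[
\pi_{x,x+1}=\pi_{xx}+\sum_{k<n(x)}\Big(\sum_{i\le k}(\mu_x(i)-\mu_{x+1}(i))\Big)\big(\delta_{(k,k+1)}-\delta_{(k,k)}\big).
\]
The correction vanishes if $K^x=K^{x+1}$, and its entries are always at most $C_\eta c_0n^{-4}$ in modulus. If $x$ is a junction, let $\pi_{x,x+1}$ be the image of $\pi_{x+1,x+1}$ under $(i,j)\mapsto(\kappa(i),j)$. Finally put $\pi_{x+1,x}(j,i)=\pi_{x,x+1}(i,j)$.

If $c_0$ is small in terms of $\eta$, then $\pi_{xy}(i,j)\in[c_\eta/n,C/n]$ for $x\in I_n$ and $|i-j|\le1$. All other entries vanish. We define
\[
w\big((x,i),(y,j)\big)=\nu(x)S(x,y)\,\pi_{xy}(i,j).
\]
This is symmetric, and $m(x,i)=\nu(x)\mu_x(i)$. Since $n\le\nu<n+1$ on $I_n$, the graph has $C_\eta$-bounded geometry. Properties (a), (b) and (c) of Theorem~\ref{thm:real} hold by construction.

\subsection{The curvature bound}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
It remains to show that $\cB\ge0$ for suitable absolute constants $\eta$ and $c_0$. For $\bx=(x_1,\dots,x_4)$ with $J_S(\bx)>0$, and $s$ modulo $4$, put
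\[
W_s^\bx(j,i,l)=\frac{\pi_{x_sx_{s-1}}(i,j)\,\pi_{x_sx_{s+1}}(i,l)}{\mu_{x_s}(i)} .
\]
Below we choose a non-negative measure $J^\bx$ on quadruples $\bk=(k_1,\dots,k_4)$ with $0\le k_s\le n(x_s)$. Let $J_s^\bx$ be its marginal on $(k_{s-1},k_s,k_{s+1})$, and put
\[
\Sigma=\sum_\bx J_S(\bx)\sum_\bk J^\bx(\bk)\,Q\big((x_1,k_1),\dots,(x_4,k_4)\big)\ge0 .
\]
Since $J_S$ is a square measure, \eqref{eq:corner} gives
\begin{equation}\label{eq:decomp}
16\cB=\Sigma+\sum_\bx J_S(\bx)\sum_s\sum_{j,i,l}(W_s^\bx-J_s^\bx)(j,i,l)\;\Ts\big((x_{s-1},j),(x_s,i),(x_{s+1},l)\big).
\end{equation}
The entries of $\bx$ differ by at most two, so one of the following three cases occurs.

\smallskip
\emph{Case 1: all $K^{x_s}$ equal the same chain $K$.} Take $J^\bx=J_K$. Then $W_s^\bx=J_s^\bx$, and there is no error.

\smallskip
\emph{Case 2: $\bx$ contains a junction $x^*\in I_n$ and also $x^*+1$.} Let $J^\bx$ be the image of $J_{K_{n,0}}$ obtained by applying $\kappa$ to those coordinates $k_s$ with $x_s\le x^*$. Every $\pi_{x_sx_{s+1}}$ is the corresponding image of $\mu(i)K_{n,0}(i,j)$. Hence $W_s^\bx(\cdot,i,\cdot)=J_s^\bx(\cdot,i,\cdot)$, unless $x_s\le x^*$ and $i=n$.

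In this exceptional case, consider the rows $n$ and $n+1$ of $K_{n,0}$, with weights $1-\eta$ and $\eta$, and apply $\kappa$ where appropriate. Up to the factor $\mu_{x_s}(n)$, the measure $J_s^\bx(\cdot,n,\cdot)$ is the mixture of the tensor squares of the two rows, while $W_s^\bx(\cdot,n,\cdot)$ is the tensor square of their mixture. So \eqref{eq:twin} gives
\begin{equation}\label{eq:case2}
(W_s^\bx-J_s^\bx)(\cdot,n,\cdot)=-\frac{16\sigma^2\eta}{1-\eta}\,\mu_{x_s}(n)\;(\delta_{n-1}-\delta_n)\otimes(\delta_{n-1}-\delta_n).
\end{equation}

\smallskip
\emph{Case 3: the $K^{x_s}$ are not all equal and are of the form $K_{n,t}$ for a single $n$.} Put $K=K^{x_1}$ and $\zeta=c_0n^{-4}$. The entries of
\[
\chi_s=\pi_{x_sx_{s+1}}-\pi_{x_1x_1}
\]
are at most $C_\eta\zeta$ in modulus. We correct $J_K$ so that its marginal on $(k_s,k_{s+1})$ becomes exactly $\pi_{x_sx_{s+1}}$ for every $s$.

Fix $k$. Since $\pi_{x_1x_1}$ is symmetric and the $\pi_{xy}$ are couplings,
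\[
\chi_s(k,k+1)-\chi_s(k+1,k)=\sum_{i\le k}\big(\mu_{x_s}(i)-\mu_{x_{s+1}}(i)\big).
\]
The right side sums to zero over $s$. The complete bipartite graph on $4+4$ vertices remains connected after a perfect matching is removed. Therefore the linear system
\[
\sum_{s'\ne s}y_{ss'}=\chi_s(k,k+1),\qquad\sum_{s\ne s'}y_{ss'}=\chi_{s'}(k+1,k)
\]
has a real solution with $|y_{ss'}|\le C_\eta\zeta$. For $s\ne s'$, there is a unique quadruple in $\{k,k+1\}^4$ whose only ascent is from position $s$ to $s+1$ and whose only descent is from $s'$ to $s'+1$. We add $y_{ss'}$ to its mass.

After doing this for all $k$, the four marginals are correct off the diagonal. The four remaining discrepancies are supported on the diagonal. They coincide, because consecutive ones have the same marginal on their common coordinate. We remove them by changing the masses of the constant quadruples, and call the result $J^\bx$.

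All changes are at most $C_\eta\zeta$ and occur on quadruples covered by Lemma~\ref{lem:fiber}(i). So for small $c_0$, the measure $J^\bx$ is non-negative and still has property (i), with a smaller $c_\eta$. By \eqref{eq:mass}, both $W_s^\bx$ and $J_s^\bx$ are within $C_\eta\zeta$ of $\mu_{x_1}(i)K(i,j)K(i,l)$. For fixed $i$, their difference has vanishing marginals in $j$ and in $l$. Thus
\begin{equation}\label{eq:case3}
(W_s^\bx-J_s^\bx)(\cdot,i,\cdot)=\sum_{j,l\in\{i-1,i+1\}}\omega_{jl}\,(\delta_j-\delta_i)\otimes(\delta_l-\delta_i),\qquad|\omega_{jl}|\le C_\eta c_0n^{-4}.
\end{equation}

\smallskip
\emph{Absorbing the errors.} Pairing $\Ts$ with $(\delta_j-\delta_i)\otimes(\delta_l-\delta_i)$ gives two expressions of the form $E$ in Lemma~\ref{lem:local}, with $x=x_s$. Because of the blocks of ten constant fibers, the interval $[x-2,x+2]$ lies in $I_n$, and the rows $i,j,l$ exist over all of it. We bound the maximum $M$ by the sum of the corresponding values of $Q$. Each of these values occurs in $\Sigma$.

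In Case 2, the error has a coefficient of modulus at most $C\eta\,\nu(x)/n$, by \eqref{eq:base} and \eqref{eq:case2}. The relevant values of $Q$ have rows $(n,j',n,l')$ with $j',l'\in\{n-1,n\}$. They lie over parallelograms of Case 1, with $K=K_n$ or $K_{n,0}$, or of Case 2. By \eqref{eq:base} and Lemma~\ref{lem:fiber}(ii), their weights in $\Sigma$ are at least $c\,\nu(x)/n$. Here $c$ and $C$ do not depend on $\eta$.

In Case 3, the coefficient is at most $C_\eta c_0\nu(x)n^{-4}$, by \eqref{eq:base} and \eqref{eq:case3}. The relevant values of $Q$ lie over parallelograms of Case 1 or Case 3, and their weights in $\Sigma$ are at least $c_\eta\nu(x)n^{-4}$.

Every term of $\Sigma$ is used a bounded number of times. Therefore \eqref{eq:decomp} yields
\[
16\cB\ge(1-C\eta-C_\eta c_0)\,\Sigma .
\]
Choosing first $\eta$ and then $c_0$ small finishes the proof.
\end{proof}

\section{Finite graphs with non-negative curvature}\label{s:finite}

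In this section $G$ is finite, satisfies $E(\alpha)$ and has non-negative entropic curvature. We use the gradient estimate of Erbar and Fathi \cite[Theorem~3.1]{EF}: for all $\rho\ge0$, $\psi$ and $t\ge0$,
\begin{equation}\label{eq:grad}
\cA(\rho,P_t\psi)\le\cA(P_t\rho,\psi).
\end{equation}

\subsection{Log-Harnack inequality}

\begin{lemma}\label{lem:LH}
For all $f>0$, $t>0$ and $x,y\in V$,
\[
P_t\log f(x)\le\log P_tf(y)+\frac{\dist(x,y)^2}{\alpha t}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\dist(x,y)$. For $\ell=0$ this is Jensen's inequality. Otherwise let $\rho_s$, $0\le s\le t$, be the density of a unit mass that travels from $y$ to $x$ along a geodesic, and is transferred linearly across each edge in time $t/\ell$. Put
\[
g=P_{t-s}f,\qquad \varrho=P_s\rho_s,\qquad\Phi(s)=\langle\rho_s,P_s\log g\rangle .
\]
Then $\Phi(0)=\log P_tf(y)$ and $\Phi(t)=P_t\log f(x)$. With $\lambda=\log(g(b)/g(a))$, the inequalities \eqref{eq:tangent} and \eqref{eq:grad} give
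\begin{align*}
\Big\langle\varrho,\frac{\Delta g}g-\Delta\log g\Big\rangle&=\frac12\sum_{a,b}w(a,b)\lambda^2\big(\phi(\lambda)\varrho(a)+\phi(-\lambda)\varrho(b)\big)\\
&\ge\cA(\varrho,\log g)\ge\cA(\rho_s,P_s\log g).
\end{align*}
Suppose that at time $s$ a fraction $\tau$ of the mass has crossed the edge $(a,b)$. Let $Z$ be the increment of $P_s\log g$ along this edge. We have
\[
w(a,b)\,\theta(\rho_s(a),\rho_s(b))=\theta\big((1-\tau)p(a,b),\tau p(b,a)\big)\ge\alpha\sqrt{\tau(1-\tau)} .
\]
Hence
\[
\Phi'(s)\le\frac\ell tZ-\alpha\sqrt{\tau(1-\tau)}\,Z^2\le\frac{\ell^2}{4\alpha t^2\sqrt{\tau(1-\tau)}} .
\]
Integration gives $\Phi(t)-\Phi(0)\le\pi\ell^2/(4\alpha t)$.
\end{proof}

\subsection{Volume doubling and the Poincar\'e inequality}

For fixed $x$ put $\rho_t=P_t(x,\cdot)/m$ and
\[
H(t)=\langle\rho_t,\log\rho_t\rangle,\qquad F(t)=\cA(\rho_t,\log\rho_t),\qquad M(t)=\langle\rho_t,\dist(x,\cdot)\rangle .
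\]
Then $H'=-F$. We use the identity $\rho(b)-\rho(a)=\theta_{ab}\log(\rho(b)/\rho(a))$ and the bound $\cA(\rho_t,\dist(x,\cdot))\le1$. Summation by parts and the Cauchy-Schwarz inequality then give
\begin{equation}\label{eq:nash}
M'(t)\le\sqrt{F(t)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
(a)$\Rightarrow$(b). Since $\langle1,P_t\rho_t\rangle=1$, some $y\in B_{\sqrt t}(x)$ satisfies $P_t\rho_t(y)\le1/m(B_{\sqrt t}(x))$. Lemma~\ref{lem:LH} with $f=\rho_t$ gives
\[
H(t)\le-\log m(B_{\sqrt t}(x))+1/\alpha .
\]
Put $r=\sqrt t+M(2t)$. By Jensen's inequality and volume doubling,
\[
-H(2t)\le\frac{M(2t)}r+\log\sum_ym(y)e^{-\dist(x,y)/r}\le\log m(B_{\sqrt t}(x))+C\log\Big(2+\frac{M(2t)}{\sqrt t}\Big).
\]
The number $\Lambda=\sup_{t>0}M(t)/\sqrt t$ is finite, because $M(t)\le t$ and $G$ is finite. By \eqref{eq:nash},
\[
M(2t)-M(t)\le\sqrt{t\,(H(t)-H(2t))}\le\sqrt{Ct\log(2+2\Lambda)} .
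\]
Thus $\sqrt2\,\Lambda\le\Lambda+\sqrt{C\log(2+2\Lambda)}$, which bounds $\Lambda$.

(b)$\Rightarrow$(a). Let $C_1$ be the constant in (b), and put $B=B_r(x)$ and $t=r^2/(4C_1^2)$. Then $P_t(x,B)\ge1/2$. For $y\in B_{2r}(x)$, Lemma~\ref{lem:LH} with $f=1+L1_B$ gives
\[
\tfrac12\log(1+L)\le\log\big(1+LP_t(y,B)\big)+16C_1^2/\alpha .
\]
For $L=4e^{32C_1^2/\alpha}$ it follows that $P_t(y,B)\ge1/L$. By reversibility,
\[
m(B_{2r}(x))\le L\sum_ym(y)P_t(y,B)=L\,m(B).
\]

(b)$\Rightarrow$(c). Let $B=B_r(o)$, $t=8r^2/\alpha$, $r'=16C_1\sqrt t$ and $U=B_{r+2r'}(o)$. Let $x,y\in B$. Apply Lemma~\ref{lem:LH} to $f=P_t(x,\cdot)/P_t(y,\cdot)$. By Pinsker's inequality, the total variation distance between $P_t(x,\cdot)$ and $P_t(y,\cdot)$ is at most $1/2$.

Suppose the walk from $x$ leaves $B_{2r'}(x)$ by time $t$. Then its position at time $t$ is at distance at least $r'$ from $x$ or from the exit point. By (b) and the strong Markov property, this has probability at most $2C_1\sqrt t/r'=1/8$. So the transition probabilities $q_t$ of the walk killed on leaving $U$ satisfy $\sum_z\min\{q_t(x,z),q_t(y,z)\}\ge1/4$. By Cauchy-Schwarz,
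\[
\frac{q_{2t}(x,y)}{m(y)}=\sum_{z\in U}\frac{q_t(x,z)q_t(y,z)}{m(z)}\ge\frac1{16\,m(U)} .
\]
Let $\Delta_U$ be the Laplacian on $U$ with jumps out of $U$ suppressed. Its semigroup dominates $q$. Hence
\[
\frac{m(B)}{16\,m(U)}\sum_{a\in B}m(a)(f(a)-f_B)^2\le\big\langle f,(1-e^{2t\Delta_U})f\big\rangle_U\le t\sum_{a,b\in U}w(a,b)(f(a)-f(b))^2 .
\]
We have already shown (a), which bounds $m(U)/m(B)$. This proves (c). Finally, (c) contains (a).
\end{proof}

\section{Applications}\label{s:app}

\subsection{Graphs without volume doubling}

In the graphs of Theorem~\ref{thm:real}, let $o=(0,0)$. By (a), the vertex $(x,k)$ has distance $x$ from $o$ whenever $x\ge1$. So by (b),
\begin{equation}\label{eq:vol}
m(B_r(o))=\sum_{x\le r}\nu(x)\qquad(r\ge1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $A\ge1/c_0$. For $j\ge0$ put
\[
\ell_j=A\cdot4^{2^{j+3}},\qquad\eps_j=2^j/\ell_j,\qquad x_j=\ell_0+\dots+\ell_{j-1}.
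\]
Define $\nu(0)=1$ and $\nu(x+1)=e^{\eps_j}\nu(x)$ for $x_j\le x<x_{j+1}$. Since $\eps_j$ decreases, $\nu$ is log-concave. For $x_j\le x<x_{j+1}$ we have $\nu(x)\le e^{2^{j+1}}$, and therefore
\[
\big(\nu(x+1)-\nu(x)\big)\nu(x)^3\le2\eps_je^{2^{j+3}}\le c_0 .
\]
Let $G$ be the graph given by Theorem~\ref{thm:real}. Note that $x_j\le\ell_j/4$ and that $\log\ell_j$ is comparable to $2^j$. It suffices to consider large $j$.

(i) Take $r_j=x_{j+1}/2$, so that $r_j\ge x_j$ and $r_j\ge\ell_j/2$. Each of the $r_j/2$ columns over $(3r_j/2,2r_j]$ has measure at least $e^{2^j/4}\nu(r_j)$. On the other hand, $m(B_{r_j}(o))\le2r_j\nu(r_j)$ by \eqref{eq:vol}. So the volume ratio is at least $\frac14e^{2^j/4}\ge r_j^{\,c}$. Applying Theorem~\ref{thm:real} to the restriction of $\nu$ to $\{0,\dots,2r_j\}$ gives a finite graph $G_j$ with the same ratio.

(ii) Let $Y_t$ be the first coordinate of the walk from $o$, and let $\tau$ be its hitting time of $x_{j+1}$. The drift of $Y$ is non-negative everywhere, and it is at least $\eps_j/8$ below $x_{j+1}$. For $t_j=8\ell_j/\eps_j=2^{3-j}\ell_j^2$, optional stopping gives
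\[
\mathbb EY_{t_j}\ge\mathbb EY_{t_j\wedge\tau}\ge\max\Big\{\ell_j\,\mathbb P(\tau\le t_j),\ \frac{\eps_jt_j}8\,\mathbb P(\tau>t_j)\Big\}\ge\frac{\ell_j}2\ge c\sqrt{t_j\log t_j}.
\]

(iii) By Theorem~\ref{thm:real}(c), the function $h_j(x,k)=e^{-\eps_jx}$ is harmonic for $x_j<x<x_{j+1}$. Take $o_j=(x_j+\ell_j/2,0)$ and $s_j=\ell_j/8$. On $B_{s_j}(o_j)$ the maximum of $h_j$ is $e^{2^j/4}\ge s_j^{\,c}$ times its minimum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The function $\nu(x)=(1+c_0x)^{\beta-1}$ is log-concave. It satisfies \eqref{eq:slow} because $\beta-2\le-3(\beta-1)$. Now apply Theorem~\ref{thm:real} and \eqref{eq:vol}.
\end{proof}

\subsection{Finite dimension}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
We use the notation of Section~\ref{s:finite}. We have $F=-\langle\rho_t,\Delta\log\rho_t\rangle$, and differentiation gives $F'=-2\cB(\rho_t,\log\rho_t)$. By $\CD_{\mathrm{ent}}(0,N)$ and Jensen's inequality, $F'\le-2F^2/N$. Hence $F(t)\le N/(2t)$, and \eqref{eq:nash} gives $M(t)\le\sqrt{2Nt}$. This is condition (b) of Theorem~\ref{thm:equiv}.
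\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} Bai and Cheng, \emph{Graphs with nonnegative Ollivier-Ricci curvature and finitely many triangles are volume doubling}, arXiv:2612.20944.

\bibitem{BCH} Bai, Cheng and Hua, \emph{Bounded-degree graphs with nonnegative Ollivier-Ricci curvature have polynomial volume growth}, arXiv:2612.08697.

\bibitem{CDP} P. Caputo, P. Dai Pra and G. Posta, \emph{Convex entropy decay via the Bochner-Bakry-Emery approach}, Ann. Inst. Henri Poincar\'e Probab. Stat. 45 (2009).

\bibitem{De} T. Delmotte, \emph{Parabolic Harnack inequality and estimates of Markov chains on graphs}, Rev. Mat. Iberoamericana 15 (1999).

\bibitem{DLZ} Y. Ding, S. Liu and C. Zhou, \emph{Wang's log-Harnack inequality for Markov chains and its applications}, arXiv:2611.02010.

\bibitem{DLZ2} Y. Ding, S. Liu and C. Zhou, \emph{A short proof of polynomial growth under nonnegative Ollivier-Ricci curvature}, arXiv:2612.15157.

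\bibitem{EF} M. Erbar and M. Fathi, \emph{Poincar\'e, modified logarithmic Sobolev and isoperimetric inequalities for Markov chains with non-negative Ricci curvature}, J. Funct. Anal. 274 (2018).

\bibitem{EHMT} M. Erbar, C. Henderson, G. Menz and P. Tetali, \emph{Ricci curvature bounds for weakly interacting Markov chains}, Electron. J. Probab. 22 (2017).

\bibitem{EM} M. Erbar and J. Maas, \emph{Ricci curvature of finite Markov chains via convexity of the entropy}, Arch. Ration. Mech. Anal. 206 (2012).

\bibitem{FM} M. Fathi and J. Maas, \emph{Entropic Ricci curvature bounds for discrete interacting systems}, Ann. Appl. Probab. 26 (2016).

\bibitem{Gr} A. Grigor'yan, \emph{The heat equation on noncompact Riemannian manifolds}, Mat. Sb. 182 (1991).

\bibitem{GHH} Q. Guo, X. Huang and Y. C. Huang, \emph{Nonnegative Bakry-\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities}, arXiv:2607.15522.

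\bibitem{HLLY} P. Horn, Y. Lin, S. Liu and S.-T. Yau, \emph{Volume doubling, Poincar\'e inequality and Gaussian heat kernel estimate for non-negatively curved graphs}, J. Reine Angew. Math. 757 (2019).

\bibitem{HM} B. Hua and F. M\"unch, \emph{Ricci curvature on birth-death processes}, arXiv:1712.01494.

\bibitem{Je} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986).

\bibitem{KLMP} S. Kamtue, S. Liu, F. M\"unch and N. Peyerimhoff, \emph{Bakry-\'Emery calculus for entropic curvature, new diameter estimates, and spectral gaps}, arXiv:2312.09686.

\bibitem{KS} S. Kusuoka and D. Stroock, \emph{Applications of the Malliavin calculus, III}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987).

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

\bibitem{Mi} A. Mielke, \emph{Geodesic convexity of the relative entropy in reversible Markov chains}, Calc. Var. Partial Differential Equations 48 (2013).

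\bibitem{Mu} F. M\"unch, \emph{Li-Yau inequality under $CD(0,n)$ on graphs}, arXiv:1909.10242.

\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).

\bibitem{Pe} F. Pedrotti, \emph{Contractive coupling rates and curvature lower bounds for Markov chains}, arXiv:2308.00516.

\bibitem{RP} E. Russ and H. Pajot, \emph{Infinite graphs satisfying the Bakry-\'Emery curvature condition $CD(0,n)$: the modified heat equation and applications to geometric analysis}, arXiv:2507.19235.

\bibitem{SC} L. Saloff-Coste, \emph{A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices (1992).

\bibitem{Wa} F.-Y. Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math. Pures Appl. 94 (2010).

\bibitem{WW} G. Wei and W. Wylie, \emph{Comparison geometry for the Bakry-Emery Ricci tensor}, J. Differential Geom. 83 (2009).

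\end{thebibliography}

\end{document}
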